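# An efficient algorithm to design nucleic acid complexes with long helices in the nearest neighbour model

Claude

*Autonomous unpublished manuscript*

## Abstract

Sequence design, or inverse folding, asks for DNA or RNA sequences that fold into a given target secondary structure. Practitioners pose the problem in the nearest neighbour (Turner) energy model and solve it with heuristics. Efficient algorithms with guarantees are known only for a single strand, in simplified models that count base pairs or stacks. For an unbounded number of strands, even predicting the fold is NP-hard in such a model.

We give a provably correct design algorithm in the nearest neighbour model, for any number $c$ of strands. It accepts every connected unpseudoknotted target whose helices are long relative to their adjacent loops. For loops of bounded size, this means a length above a constant, and of order $\log c$ next to a nick, whatever the number $N$ of bases. In expected time $\mathcal O(N^{1+\varepsilon})$ the algorithm outputs sequences that, with high probability, have ensemble defect at most $N/100$. For the Turner 2004 RNA parameters, under mild limits on loop sizes, the target is also the unique minimum free energy structure over all strand orderings. The $\log c$ term is necessary. Our constants are large and have not been optimised.

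The proof has two main parts. The first cuts any misfolded structure, even one that reorders the strands, into independent defects, and shows that large defects are exponentially unlikely for random sequences. The second removes the harmful ones by resampling, without ever folding the whole complex.

## 1 Introduction

A nucleic acid strand is a word over $\{\mathrm{A,C,G,U}\}$ for RNA, or $\{\mathrm{A,C,G,T}\}$ for DNA. Complementary bases pair, and a set of such pairs is a *secondary structure*. The nearest neighbour model assigns each structure a free energy by summing measured energies of its stacks and loops. *Prediction* algorithms take sequences and return a minimum free energy (MFE) structure, or the partition function.

Building something from nucleic acids requires the opposite direction. In *sequence design* we are given a target structure $S$ and must find sequences for it. The classical criterion is that $S$ be the unique MFE structure [13]. A second criterion asks for a small *ensemble defect*, which is the expected number of incorrectly paired bases at equilibrium [8]. The design algorithm of NUPACK aims for an ensemble defect of at most $N/100$ [23].

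Prediction is well understood. For $\mathcal O(1)$ strands, Dirks et al. [7] compute the partition function in polynomial time. Shalaby and Woods [22] do the same for MFE with rotational symmetry, and name the design of systems with hundreds or thousands of strands as a motivation. At that scale prediction meets a barrier: with unboundedly many strands, MFE is APX-hard [6] and the partition function is #P-hard [9], already in the model that counts base pairs.

| Energy model | Strands | Targets | Guarantee |
|---|---|---|---|
| Count base pairs [3] | 1 | helices of length $\ge3$, two loop types excluded | unique MFE |
| Nearest neighbour [13, 23] | 1 or several | unpseudoknotted | none (heuristics) |
| Nearest neighbour **[Theorems 1, 2]** | any number | long helices | unique MFE, ensemble defect $\le N/100$ |

*Table 1: Some algorithmic results for sequence design.*

Much less is known about design (Table 1). In the base pair model, design with some prescribed bases is NP-hard [2]. Haleš et al. [12] gave sufficient conditions for designability in that model, and Boury, Bulteau and Ponty [3] showed that helices of three pairs are enough for a linear time algorithm (see also [14]). The same authors recently moved to a model that counts stacks [4]. These are the results closest to ours. In both models loops are free. In the nearest neighbour model a competing structure can give up base pairs in exchange for cheaper loops. There, the exact algorithms have served as seeds for heuristics [5], and rigorous work has concentrated on showing that particular motifs cannot be designed [1, 24].

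To our knowledge, this paper gives the first polynomial time design algorithm with a guarantee for a general class of targets in the nearest neighbour model, even for one strand.

### 1.1 Statement of main result

The following terms are defined in Sections 2 and 3.

- An energy model is *regular* if it satisfies three inequalities, saying that G/C stacks are strong and loops are not too favourable.
- A target is *$\kappa$-long* if each helix has at least $\kappa\,w(l)$ pairs for both adjacent loops $l$. The weight $w(l)$ is the loop's degree plus its energy penalty, with an extra $\log c$ for exterior loops.
- A *clamp* for a loop fixes the first two pairs of each adjacent helix. It is *stable* if no rearrangement confined to that loop and its helices is favourable or neutral.

**Theorem 1.** *Fix a regular energy model and $\varepsilon>0$. There are a constant $\kappa$ and a randomised algorithm with expected running time $\mathcal O(N^{1+\varepsilon})$ that does the following. Given a $\kappa$-long target $S$, with $N$ bases on any number of strands, and a clamp for each loop, it outputs sequences such that, with probability at least $1-1/N$:*

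*(a) the strands are pairwise distinct and the ensemble defect is at most $N/100$;*

*(b) if the clamps are stable, $S$ is the unique MFE structure.*

*Both statements refer to all connected unpseudoknotted structures, in all strand orderings.*

Part (a) holds for arbitrary clamps. Part (b) reduces design to a question about one loop at a time, which Appendix A answers for the standard RNA parameters.

**Theorem 2.** *The Turner 2004 RNA model at $37^\circ$C, without dangling ends, is regular. It has explicit stable clamps for every multiloop, for every hairpin, bulge or interior loop with at most 30 unpaired bases, and for every exterior loop of degree at most 10.*

Suppose the target has such loops and its multiloops have bounded degree. Then both design criteria can be met once its helices have $h$ pairs, and those ending at an exterior loop have $h(1+\log c)$ pairs, for a constant $h$. In particular, for one strand the required length does not grow with $N$. The dependence on $c$ is optimal up to a constant factor (Appendix B).

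**Theorem 3.** *In any energy model, for all large $c$ and all $1\le h\le\frac15\log_2c$, some $c$-strand target is not the unique MFE structure of any sequences, although all its helices have $h$ pairs and all its loops are exterior, with degree at most 2 and at most two unpaired bases.*

### 1.2 Proof overview and paper structure

#### 1.2.1 The main challenge: sequences must repeat

With helices of constant length, a large target has many helices with the same sequence, so we cannot give each helix its own codeword. Repeats allow distant parts of the target to exchange partners, and each loop that such an exchange destroys may release energy. There are also $(c-1)!$ strand orderings to exclude.

#### 1.2.2 General approach

We use the familiar choice of A for unpaired bases and G, C for paired ones (see e.g. [12]). The energy of a Watson–Crick stack is determined by either one of its two backbone bonds, so we can assign half of it to each bond. Every structure then pays for the bonds that it leaves unstacked, and the target leaves almost none.

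#### 1.2.3 Bounding misfolded structures: intuition for Section 3

We cut a misfolded structure along the pairs that it shares with the target. This gives *defects* that can be undone independently, as in Peierls' contour argument [19]. A defect that joins two loops or reorders strands must break a whole helix, so it is large. A large defect either leaves many bonds unstacked, which is expensive, or forms many new pairs, which a random sequence is unlikely to allow. One generating function captures this trade-off.

#### 1.2.4 Resampling: intuition for Section 4

A random sequence still has harmful defects somewhere. We remove them with the Moser–Tardos algorithm [18]. Following Haeupler, Saha and Srinivasan [10], we check only defects of logarithmic size. The local lemma plays a similar role in the construction of synchronization strings [11]. Section 5 then proves Theorem 1.

### 1.3 Future work

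The value of $\kappa$ given by our proof is far above the helix lengths used in the laboratory, so Theorem 1 is an asymptotic result. Can a computer-assisted version, using all four bases, reach realistic lengths? We have not verified stable clamps for DNA or for models with dangling ends. We also treat one copy of each strand, and it would be useful to handle a test tube with off-target complexes, or several targets at once. Finally, can the algorithm be made deterministic?

## 2 Definition of multi-stranded design and basic lemmas

### 2.1 Secondary structures, faces and loops

We follow [7, 22]. There are $c$ labelled strands with $N$ bases in total. Given a circular ordering $\pi$, place the strands around a circle from $5'$ to $3'$ and draw base pairs as chords. A structure is *unpseudoknotted* if its chords do not cross for some $\pi$. It is *connected* if backbone bonds and base pairs together connect all bases. A connected unpseudoknotted structure is crossing-free in exactly one circular ordering [7, Theorem 2.1].

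The arc between two consecutive bases is a *gap*. It is either a backbone bond or a *nick*. We identify a nick by the strand that ends just before it, so the set of gaps does not depend on $\pi$.

The chords cut the disk into *faces*. To trace a face, repeatedly cross a gap in the $5'$ to $3'$ direction and then follow the chord, if there is one, at the base reached. The degree $\deg f$ of a face is its number of chords. A face with $u$ unpaired bases has $u+\deg f$ gaps.

A crossing-free structure is connected if and only if no face has two nicks. Indeed, a line joining two nicks of one face separates the strands. Conversely, if a nick is alone in its face, the rest of that face's boundary joins the two strands on either side of the nick.

A *stack* is a face of degree 2 with no nick and no unpaired base. Every other face is a *loop*. A loop with a nick is *exterior*. The other loops are *hairpins* (degree 1), *two-loops* (degree 2) and *multiloops* (degree at least 3). A $p\times q$ two-loop has $p$ and $q$ unpaired bases on its two sides. It is *symmetric* if $p=q$, a *bulge* if $pq=0$, and *interior* if $pq>0$. A *helix* is a maximal chain of pairs joined by stacks.

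### 2.2 Free energy and the design problem

For given sequences, let $\Omega$ be the set of connected unpseudoknotted structures whose pairs are complementary. Let $\Omega(\pi)$ consist of those with ordering $\pi$. The free energy of $S'\in\Omega$ is
$$\Delta G(S')=\overline{\Delta G}(S')+k_BT\log r(S'),\qquad \overline{\Delta G}(S')=\sum_{f}\Delta G(f)+(c-1)\Delta G^{\rm assoc}.$$
Here the sum is over faces, $\Delta G(f)$ depends only on the face $f$ and its bases, and $r(S')$ is the degree of rotational symmetry. If the strands have distinct sequences then $r(S')=1$. Hairpins with fewer than three unpaired bases are forbidden. Write $\beta=1/k_BT$. Logarithms without a base are natural.

A *target* $S$ is a connected unpseudoknotted structure on strands whose sequences are not yet chosen. Throughout, $\pi$ is its ordering and $n\ge1$ is its number of pairs. The *ensemble defect* is the expected number of bases whose pairing status or partner differs between $S'$ and $S$, where $S'$ is drawn from the Boltzmann distribution on $\Omega$.

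### 2.3 Excess energy and regular models

In our sequences every unpaired base of $S$ is A, and every pair of $S$ is G·C or C·G. A design is therefore one bit per pair. No A can ever pair, so the ensemble defect equals $2\,\mathbb E|S\setminus S'|$.

Call a backbone bond *strong* if both its bases are in $\{\mathrm G,\mathrm C\}$. A strong bond $b$ determines all four bases of any stack containing it. Let $\sigma(b)$ be minus one half of that stack's energy, and let $\sigma$ be the least possible value of $\sigma(b)$. The *excess* of a face is
$$X(f)=\Delta G(f)+\sum_{b\text{ a strong bond of }f}\sigma(b).$$

**Lemma 4.** *Stacks have excess 0. For fixed sequences, $\overline{\Delta G}(S')-\sum_fX(f)$ is the same for all $S'\in\Omega$.*

*Proof.* A stack has two strong bonds, each cancelling half of its energy. In any structure, each strong bond lies in exactly one face. ∎

**Definition 5 (Regular model).** Let $\tau=k_BT\log4$. A model is *regular* if the following hold for faces over $\{\mathrm{A,C,G}\}$.

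- **(R1)** $\sigma\ge\tau$.
- **(R2)** There is a constant $C_0\ge0$ such that $\Delta G(l)\ge-\sigma\deg l-C_0$ for every loop $l$.
- **(R3)** Let $l$ be a non-exterior loop with $u$ unpaired bases, none of them A. If $l$ is a symmetric two-loop in which some two opposite bases are not complementary, then $X(l)\ge\tau(u-\frac12)$. Otherwise $X(l)\ge\tau(u+3)$.

In particular, every loop covered by (R3) has positive excess.

At $37^\circ$C we have $\tau<0.855$ kcal/mol. For DNA, $\sigma=0.92$ kcal/mol [20], so (R1) holds. Then (R3) holds as soon as the A-free loops cost at least $1.5$ kcal/mol (hairpins), $0$ (multiloops), $-2.3$ (symmetric two-loops with a mismatch) and $0.7$ (other two-loops).

### 2.4 Long helices and clamps

**Definition 6 ($\kappa$-long target).** For a loop $l$ of $S$, let
$$w_0(l)=\deg l+\lceil\max(0,\beta\Delta G(l))\rceil,$$
where the unpaired bases are A and the energy is maximised over G/C closing pairs. A non-exterior loop has *weight* $w(l)=w_0(l)$. All exterior loops have the same weight, namely $\lceil\log c\rceil$ plus the largest value of $w_0$ on an exterior loop. The target is *$\kappa$-long* if every helix has at least $\kappa\,w(l)$ pairs for each of the two loops $l$ at its ends.

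We assume that the weights can be computed in linear time, as in all standard models.

A *clamp* for $l$ is a choice of bits for the two pairs nearest to $l$ in each adjacent helix. The bits outside all clamps are *free*. A *random design* chooses the free bits independently and uniformly.

## 3 An upper bound on the weight of misfolded structures

Fix a regular model and a $\kappa$-long target $S$.

### 3.1 How to cut a structure into defects

The faces of $S$ are the vertices of a tree whose edges are the pairs of $S$. A *patch* is a subtree, and *its pairs* are the edges of that subtree. (Patches are called motifs in [24].) Deleting pairs from $S$ merges its faces into patches.

**Definition 7 (Region).** A *region* $R$ is a set of disjoint patches, with at least one pair among them, together with an ordering $\pi_R$. It has one of two forms:

1. a single patch, with $\pi_R=\pi$;
2. patches that each contain a nick, with $\pi_R$ obtained by cutting the circle at the nicks in these patches and rejoining the arcs in any circular order.

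The *size* $|R|$ is the number of its pairs. The *weight* is $w(R)=1+\sum_l w(l)$, summed over the loops of $S$ in $R$. A region of the first form is *inner* if it contains no loop, and *shallow* if it contains exactly one.

**Definition 8 (Defect).** A *filling* of $R$ is a set $M$ of disjoint pairs on the $2|R|$ bases of the pairs of $R$, such that $M$ is crossing-free in $\pi_R$ and $M\cap S=\emptyset$. It is *valid* if its pairs are complementary. To *apply* $(R,M)$ is to replace the pairs of $R$ by $M$. If applying $(R,M)$ to $S$ gives a member of $\Omega(\pi_R)$, we call $(R,M)$ a *defect*, and write $\delta(R,M)$ for the resulting increase in $\overline{\Delta G}$.

Applying a defect leaves the faces outside $R$ unchanged. The gaps of $R$ are regrouped into *new faces*. By Lemma 4,
$$\delta(R,M)=\sum_{f\text{ new}}X(f)-\sum_{l\text{ a loop of }S\text{ in }R}X(l).\tag{1}$$

A clamp for $l$ is *stable* if $\delta(R,M)>0$ for every defect on a shallow region containing $l$, whatever the bits outside that clamp.

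**Lemma 9 (Decomposition).** *Every $S'\in\Omega$ is obtained from $S$ by applying a set of defects whose regions share no face, with the following properties.*

1. *Applying any subset of them to $S$ gives a member of $\Omega$, and increases $\overline{\Delta G}$ by the sum of their values $\delta$.*
2. *Each of the regions is inner, is shallow, or satisfies $|R|\ge\kappa\,w(R)/7$. If $S'\notin\Omega(\pi)$, at least one of them satisfies this inequality.*

*Proof.* Let $S'\in\Omega(\pi')$ and $U=S\cap S'$. The faces of $U$ in the ordering $\pi$ are patches. Call a nick *moved* if the strand following it differs in $\pi$ and $\pi'$.

A patch with no moved nick is traced in the same way in both orderings. It is therefore also a face of $U$ in $\pi'$, and every pair of $S'\setminus U$ with one end in it lies inside it. Each such patch that has a pair becomes a region of the first form. If $\pi'\ne\pi$, the patches containing moved nicks together form one more region $R_0$, with ordering $\pi'$. The fillings are taken from $S'\setminus U$.

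To apply a subset of these, draw $U$ in $\pi'$ if the subset includes $R_0$, and in $\pi$ otherwise. Then fill each face of $U$ as in $S$ or as in $S'$. No chords cross, and every resulting face is a face of $S$ or of $S'$. So no face has two nicks, the result is connected, and the energies add. This proves property 1.

For property 2, consider a patch with at least two loops. Each of its loops is the end of a helix lying wholly in the patch, and a helix has two ends. If the patch has $d$ pairs, then $d\ge\kappa$ and its loops have total weight at most $2d/\kappa$. This settles regions of the first form.

Suppose $R_0$ has $p$ patches and $q$ nicks. In either ordering $U$ has $|U|+1$ faces, so the gaps of $R_0$ also make up $p$ faces in $\pi'$. Each of these contains a moved nick. Hence at most $2(q-p)$ of the $q$ nicks share a face with another nick in $\pi'$.

A moved nick cannot be alone in its face in both orderings. If it were, trace that face backwards from the nick until the next gap is again a nick. This route uses only bonds and pairs of $U$, so it is the same in both orderings. It ends at the first base of the strand following the nick, so the nick has not moved.

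It follows that at most $2(q-p)$ patches of $R_0$ have only one nick. Thus $q>p$, some patch has two loops, and $|R_0|\ge\kappa$. The patches with several nicks contain at least $q-p$ exterior loops, and all exterior loops have equal weight. So the patches with one loop weigh at most twice as much as the others. Altogether $w(R_0)\le1+6|R_0|/\kappa\le7|R_0|/\kappa$. ∎

### 3.2 Upper bound on the number of large regions

Let $K$ be an integer constant, to be fixed in Section 4. Call a region *large* if $|R|\ge K\,w(R)$.

**Lemma 10.** *For every $\eta>0$ and all sufficiently large $K$, each pair of $S$ belongs to at most $e^{\eta d}$ large regions of size $d$. These can be listed in time $e^{\eta d}\,\mathrm{poly}(d,\log N)$.*

*Proof.* We may assume $d\ge K$. Put $k=\lfloor d/K\rfloor$. The loops of a large region of size $d$ have total weight at most $k$. At most $d$ inner regions of size $d$ contain the given pair. We encode each other region as follows.

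For a region of the first form, name a starting loop. One of the two loops at the ends of the given pair's helix will do. For the second form, list its $q$ nicks in the order in which $\pi_R$ visits them. The list determines $\pi_R$, and the exterior loops of these nicks are the starting loops. Since $q(1+\log c)\le k$, there are at most $ke^k\le e^{2k}$ such lists.

Now explore from the starting loops. At each helix end not yet covered, record how many consecutive pairs from that end belong to the region. If they make up the whole helix, continue at the loop on its far end. This records at most $k$ non-negative integers with sum $d$, and they determine the patches. So there are at most
$$d+(2+e^{2k})\binom{d+k}{k}=e^{\mathcal O(d\log K/K)}$$
codes in all. To list the regions, decode each code and discard the invalid ones. ∎

### 3.3 Replacing energies by weights of shapes

Consider any crossing-free chord diagram on a circle. To a face $f$ with $u$ unmatched points, assign the weight
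$$\omega(f)=\begin{cases}1&\deg f=2,\ u=0,\\ 2\cdot4^{-u}&\deg f=2,\text{ with }u/2>0\text{ points on each side},\\ 4^{-9}&\deg f=1,\ u<3,\\ 4^{-u-3}&\text{otherwise.}\end{cases}$$
In all cases $4^{-u-9}\le\omega(f)\le2\cdot4^{-u}$. By (R3), a face of a secondary structure with no A and no nick satisfies $e^{-\beta X(f)}\le\omega(f)$.

Given a filling $M$ of $R$, draw only the $2|R|$ bases of the pairs of $R$, in the order $\pi_R$, together with the chords of $M$. Let $W(M)$ be the product of $\omega$ over the faces of this *reduced diagram*. Define
$$\Phi(R)=\sum_{M\text{ a valid filling}}W(M),\qquad Z(R)=\sum_{M:\ (R,M)\text{ a defect}}e^{-\beta\delta(R,M)}.$$

**Lemma 11.** *There is a constant $C$, depending only on the model, such that $Z(R)\le C^{w(R)}\Phi(R)$ for every region and every design.*

*Proof.* Fix a defect $(R,M)$ and write $w=w(R)$. A structure has one more face than it has pairs, so the number of new faces is $|M|$ plus the number of patches. This is at least $|M|+1$, the number of faces of the reduced diagram.

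Call a new face *plain* if it has no A, no nick and no pair of $S$. A plain face is also a face of the reduced diagram, with the same shape.

A *run* is a maximal segment of A's within a strand. A loop $l$ has at most $\deg l+1$ runs and one nick, so $R$ has at most $3w$ runs and nicks in total. At most $2w$ new faces border a pair of $S$. Hence at most $5w$ new faces are not plain, and the same is true of the reduced faces.

Let $V$ be the number of G's and C's that are unpaired in non-plain new faces. These are exactly the unmatched points of the non-plain reduced faces. Therefore
$$W(M)\ge4^{-V-45w}\prod_{f\text{ plain}}\omega(f).$$

Suppose a new face $f$ has $v$ unpaired G's and C's, and $j$ runs and nicks in total. A run of length $a$ touches $a+1$ gaps, so $f$ has at least $\deg f+v-j$ strong bonds. By (R2), $X(f)\ge\sigma(v-j)-C_0$, and this also holds for stacks. By (R1), the non-plain new faces thus have total excess at least $\tau V-(3\sigma+5C_0)w$.

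Finally, a loop $l$ of $S$ has at most $\deg l$ strong bonds, so $X(l)\le\mathcal O(w(l))$. Equation (1) now gives
$$e^{-\beta\delta(R,M)}\le e^{\mathcal O(w)}4^{-V}\prod_{f\text{ plain}}\omega(f)\le C^{w}W(M).$$
Summing over $M$ proves the lemma. ∎

For inner regions we need a sharper bound. An inner region lies between two further pairs of the same helix, its *bounding pairs*. Let $W^+(M)$ be the product of $\omega$ over the faces that $M$ forms between them. Put
$$\Psi(R)=4^{-2|R|-3}+\sum_{M\ne\emptyset\text{ a valid filling}}W^+(M).$$

**Lemma 12.** *If $R$ is inner, then $Z(R)\le\Psi(R)$, and every defect on $R$ has $\delta>0$.*

*Proof.* The second sum in (1) is empty, and no new face has an A or a nick. The empty filling creates one symmetric loop whose opposite bases are all complementary, so the stronger inequality in (R3) applies to it. This gives the bound on $Z(R)$. Since $M\cap S=\emptyset$, a new face next to a bounding pair is not a stack, so it has positive excess. All other new faces have non-negative excess. ∎

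### 3.4 Random designs

**Lemma 13.** *For a random design:*

1. *every region satisfies $\mathbb E\,\Phi(R)\le3\cdot16^{w(R)}\,0.91^{|R|}$;*
2. *$\mathbb E\sum_R|R|\,\Psi(R)\le0.0072\,n$, where the sum is over the inner regions that contain no clamp pair.*

*Proof.* First suppose that all bits of $R$ are uniform. Each pair of a filling $M$ joins bases from two different pairs of $S$, and is complementary exactly when a parity constraint on their two bits holds. These constraints form a multigraph on the bits, with no self-loops and with maximum degree 2. A spanning forest contains at least half of its edges. So $M$ is valid with probability at most $\lambda^{|M|}$, where $\lambda=2^{-1/2}$. A region meets at most $w(R)$ helices, so it has at most $4w(R)$ clamp pairs. Fixing their bits multiplies the probability by at most $16^{w(R)}$.

Now give each base weight $z=1.05$, each chord weight $\lambda$, and each face weight $\omega$. Put $v=z/4$, and note that $\lambda z^2<0.78$. Counting unpaired bases with their face, the total weights of the hairpin shapes, the symmetric two-loop shapes and the asymmetric two-loop shapes are, respectively,
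$$f_h=\frac{1+z+z^2}{4^9}+\frac{v^3}{64(1-v)}<0.0004,\qquad f_s=\frac{2v^2}{1-v^2}<0.1481,$$
$$f_a=\frac1{64}\Big(\frac1{(1-v)^2}-\frac1{1-v^2}\Big)<0.012.$$

Let $Q$ be the total weight of all diagrams consisting of a chord and everything on one side of it. Decomposing at the face next to that chord shows that $Q$ is the limit of the iterates, starting from 0, of the increasing map
$$x\mapsto\lambda z^2\Big(f_h+(1+f_s+f_a)\,x+\frac{x^2}{64(1-v)^2(1-v-x)}\Big).$$
At $x=0.004$ its value is less than $0.78\,(0.0004+0.004641+10^{-6})<0.004$. Hence $Q\le0.004$.

For part 1, cut the circle of the reduced diagram at a fixed gap. The face at that gap is a sequence of unmatched points and chords, and has $\omega\le2\cdot4^{-u}$. Thus
$$z^{2|R|}\sum_M\lambda^{|M|}W(M)\le\frac2{1-v-Q}<3.$$
Since $z^{-2}<0.91$, part 1 follows.

For part 2, let $M\neq\emptyset$ fill an inner region, and consider the chain of faces leading from one bounding pair to the other. The faces of degree at least 3 that can occur on this chain, together with their side branches, have total weight
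$$f_m=\frac1{64}\Big(\frac1{(1-v-Q)^2}-\frac1{(1-v)^2}\Big)<0.00032.$$
If the chain has one face, that face has degree at least 3. Otherwise, neither end of the chain is a stack or a symmetric two-loop, since the next chord would then belong to $S$. Summing over all sizes $d$, and all non-empty fillings of an inner region of size $d$, gives
$$\sum_{d}z^{2d}\sum_{M\ne\emptyset}\lambda^{|M|}W^+(M)\le f_m+\frac{\lambda z^2(f_a+f_m)^2}{1-\lambda z^2(1+f_s+f_a+f_m)}<0.0016.$$
We also have $d\le3.8\,z^{2d}$ for all $d$, and $\sum_{d\ge1}d\,4^{-2d-3}=1/900$. There are at most $n$ inner regions of each size. So the expectation is at most $n\,(1/900+3.8\cdot0.0016)<0.0072\,n$. ∎

## 4 Resampling to find the sequences

Put $\eta=\min(0.01,\varepsilon/200)$ and $\xi=\sum_{d\ge K}0.98^d$. Choose $K$ large enough that Lemma 10 holds and
$$\max(48,C)^{1/K}\le1.01,\qquad\xi\le0.0005,\qquad(1-\xi)^{-K}\le1.04.$$
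Set $\kappa=16000K$ and $D=\lceil50\log(350N^2)\rceil$. Since $0.97e^\eta<0.98$, Lemma 10 shows that every pair $b$ of $S$ satisfies
$$\sum_{R\text{ large},\ b\in R}0.97^{|R|}\le\xi.\tag{2}$$

Call a large region *bad* if $\Phi(R)>0.96^{|R|}$. Let $\Gamma=\sum|R|\,\Psi(R)$, summed over the inner regions that have $|R|<K$ and contain no clamp pair.

> **Algorithm 1.**
> 1. Put A at every unpaired base and install the clamps.
> 2. List the large regions of size at most $D$.
> 3. Draw all free bits uniformly at random.
> 4. While some listed region is bad, redraw the free bits of one such region.
> 5. If $\Gamma>0.009\,n$, or if $c=2$ and the two strands are equal, return to step 3.
> 6. Output the sequences.

We analyse step 4 with the following form of the Lovász local lemma.

**Theorem 14 (Moser and Tardos [18]; Haeupler, Saha and Srinivasan [10]).** *Let $\mathcal A$ be a finite set of events determined by independent random variables. For any event $E$ on these variables, let $\mathcal N(E)$ consist of the other members of $\mathcal A$ that share a variable with $E$. Suppose $x:\mathcal A\to(0,1)$ satisfies*
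$$\Pr[A]\le x(A)\prod_{A'\in\mathcal N(A)}(1-x(A'))\quad\text{for all }A\in\mathcal A.$$
*Sample all the variables, and repeatedly resample those of a member of $\mathcal A$ that holds. The expected number of resamplings until none holds is at most $\sum_Ax(A)/(1-x(A))$. At the end, any event $E$ holds with probability at most $\Pr[E]\prod_{A\in\mathcal N(E)}(1-x(A))^{-1}$.*

**Lemma 15.** *Each execution of step 4 makes at most $n$ resamplings in expectation, and its result passes step 5 with probability at least $1/7$. With probability at least $1-1/N$, the output has no bad region of any size.*

*Proof.* Let $R$ be a large region of size $d$. By Lemma 13 and Markov's inequality, in a random design
$$\Pr[R\text{ is bad}]\le48^{d/K}(0.91/0.96)^d\le0.96^d.$$
Let $\mathcal A$ consist of the events that the listed regions are bad, and put $x(R)=0.97^{|R|}$. By (2), an event $E$ that depends on at most $d$ bits has $\prod_{A\in\mathcal N(E)}(1-x(A))\ge(1-\xi)^d$. Since $0.97(1-\xi)>0.96$, Theorem 14 applies. The expected number of resamplings is at most $2\xi n\le n$.

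Each filling counted in $\Gamma$ depends on fewer than $K$ bits. After step 4 we therefore have $\mathbb E\,\Gamma\le1.04\cdot0.0072\,n<0.0075\,n$. So $\Gamma>0.009\,n$ has probability at most $5/6$.

Suppose $c=2$. If the two strands can be equal at all, their equality imposes $n$ parity constraints, each on two different bits, with each bit in two constraints. There are at most $n/\kappa$ helices. As in Lemma 13, equality after step 4 has probability at most $16^{n/\kappa}2^{-n/2}(1-\xi)^{-n}$, which is below $1/42$ because $n\ge\kappa$. Hence step 5 is passed with probability at least $1/6-1/42=1/7$.

After step 4 no listed region is bad. An unlisted large region of size $d$ is bad with probability at most $0.96^d(1-\xi)^{-d}\le0.97^d$. We sum over these regions using Lemma 10, and condition on passing step 5. The output has a bad region with probability at most
$$7n\sum_{d>D}0.98^d\le350\,N\,0.98^D\le1/N.\qquad∎$$

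## 5 Correctness and time analysis of the design algorithm

*Proof of Theorem 1.* By Lemma 15 we may assume that the output has no bad region. Lemma 11 then gives
$$Z(R)\le C^{|R|/K}\,0.96^{|R|}\le0.97^{|R|}\quad\text{for every large }R.\tag{3}$$
In particular, every defect on a large region has $\delta>0$. Since $\kappa\ge7K$, each region in the decomposition of Lemma 9 is inner, shallow or large.

**The strands are distinct.** Step 5 ensures this for $c=2$, so let $c\ge3$. A structure that minimises $\overline{\Delta G}$ has no defect on a large region, since undoing that defect would lower its energy. By Lemma 9, every minimiser lies in $\Omega(\pi)$. If two strands were equal, exchanging their labels would give a minimiser with a different circular ordering, which is a contradiction. Hence no structure is rotationally symmetric, and $\Delta G=\overline{\Delta G}$ on $\Omega$.

**Ensemble defect.** Fix a defect $(R,M)$ and consider the structures whose decomposition contains it. Undoing the defect maps them injectively into $\Omega$, and multiplies their Boltzmann weights by $e^{\beta\delta(R,M)}$. Their total probability is therefore at most $e^{-\beta\delta(R,M)}$. So a region $R$ occurs with probability at most $Z(R)$.

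The number $|S\setminus S'|$ is the total size of the regions that occur. These fall into four classes.

- Large regions contribute at most $\sum_R|R|\,Z(R)\le\xi n$ in expectation, by (2) and (3).
- A shallow region at a loop $l$, if it is not large, has size less than $2Kw(l)$. At most one occurs at each loop, and $\sum_lw(l)\le2n/\kappa$. These regions contribute at most $4Kn/\kappa$.
- Inner regions of size less than $K$ that contain a clamp pair contribute at most $4Kn/\kappa$, because there are at most $4n/\kappa$ clamp pairs.
- The remaining inner regions contribute at most $\Gamma\le0.009\,n$ in expectation, by Lemma 12.

The total is at most $0.01\,n$. The ensemble defect is therefore at most $0.02\,n\le N/100$, which proves (a).

**Unique MFE.** Every $S'\ne S$ has at least one defect. Each defect has $\delta>0$: by (3) if its region is large, by Lemma 12 if it is inner, and by stability if it is shallow. Hence $\Delta G(S')>\Delta G(S)$, which proves (b).

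**Running time.** We have $D=\mathcal O(\log N)$ and $e^{\eta D}=\mathcal O(N^{\varepsilon/2})$. Step 2 lists at most $nDe^{\eta D}$ regions. Each $\Phi(R)$ is a loop-based partition function on at most $2D$ bases. McCaskill's dynamic program [17] computes it with $\mathcal O(D^4)$ operations on rationals of $\mathcal O(D)$ bits. One resampling affects at most $D^2e^{\eta D}$ listed regions, and only these need to be evaluated again. Since $K$ is constant, $\Gamma$ takes $\mathcal O(n)$ operations. By Lemma 15, the expected total time is $N^{1+\varepsilon/2}\,\mathrm{polylog}\,N=\mathcal O(N^{1+\varepsilon})$. ∎

## A Appendix: The Turner 2004 model (proof of Theorem 2)

### A.1 The parameters

We use the parameters of [16] as implemented in ViennaRNA [15]. As in the recursions of [22], there are no dangling ends, so exterior loops have energy 0. Energies are in kcal/mol. The proof uses only the following facts about faces over $\{\mathrm{A,C,G}\}$, and so applies to any tables that satisfy them.

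- **Stacks.** The bonds $5'\mathrm{CG}3'$, GG, CC and $5'\mathrm{GC}3'$ have $\sigma(b)=1.2$, $1.65$, $1.65$ and $1.7$.
- **Multiloops.** The energy is $9.3-0.9\deg l$.
- **Hairpins.** Every hairpin costs at least $2.9$. An all-A hairpin of size at most 30 costs at most $7.7$, and at most $3.0$ more than any hairpin of equal or greater size.
- **Bulges.** Size 1 costs $3.8$ plus the stack energy of its two pairs. Size $u\ge2$ costs $B(u)$, where $B$ is non-decreasing, $B(2),\dots,B(7)=2.8,\,3.2,\,3.6,\,4.0,\,4.4,\,4.6$, and $B(30)=6.1$.
- **Small interior loops.** A $1\times1$ loop costs at least $-2.3$, and at least $-0.5$ unless it is G·G. A $2\times1$ loop costs at least $0$. A $2\times2$ loop costs at least $-3$, and at least $-1$ if each two opposite bases are A·A or complementary. The all-A loops of these three shapes cost at most $2$, $3$ and $2$, respectively.
- **Other interior loops.** A $p\times q$ loop costs $L(p+q)+\min(3,\,0.6|p-q|)$ plus a mismatch term in $[-2.4,0]$, which is absent if a side has length 1. Here $L$ is non-decreasing, $L(4)=1.1$, $L(5)=2.0$, $L(12)\le3$ and $L(30)=3.7$.

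Thus $\sigma=1.2$. Two consecutive strong bonds cannot both be CG, so together they contribute at least $2.85$. Asymmetric two-loops cost at least $0$, and symmetric ones larger than $2\times2$ cost at least $-0.4$.

### A.2 Regularity

Conditions (R1) and (R2) are immediate, with $C_0=1$. A loop covered by (R3) has $X(l)\ge\Delta G(l)+1.2(u+\deg l)$. For hairpins and multiloops this exceeds $\tau(u+3)$.

For a two-loop it is at least $\tau(u+3)$ provided $\Delta G(l)\ge0.17-0.345u$. By the list above, this can fail only for a $1\times1$ or $2\times2$ loop with a mismatch. These have $X\ge2.5>\frac32\tau$ and $X\ge4.2>\frac72\tau$, respectively. So the model is regular.

**Remark 16.** The faces of a structure form a tree, so adding $1.5(\deg f-2)$ to the energy of every face changes no energy difference. After this shift, the same check still works when each helix end in a multiloop or exterior loop receives a bonus of up to $1.7$. So Theorem 1(a) also holds with dangling-end terms of that size.

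### A.3 Stable clamps

Call the helices adjacent to $l$ its *arms*, and number them around $l$. Orient each closing pair so that, when tracing $l$, we arrive at G and leave from C. Give the second pair of each arm the same orientation as the first, except on arms 1 and 2 of a multiloop, where it is reversed. The exception blocks branch migration, as in Seeman's immobile junctions [21].

Every strong bond of $l$ is now CG. Every arm that is not reversed begins with a stack of energy $-3.3$.

Let $(R,M)$ be a defect on a shallow region containing $l$, and put $k=\deg l$. For a new loop $f$, let $v(f)$ be its number of unpaired G's and C's, and put $Y(f)=\Delta G(f)+1.2\,v(f)$. By the list above, every two-loop has $Y\ge-1.8$.

Suppose there are $\nu$ new loops, and let $v=\sum_f v(f)$. There are $|M|+1=|R|-v/2+1$ new faces, so the number of stacks falls by $v/2+\nu-1$. The new loops therefore have $v+2(\nu-1)$ more strong bonds than $l$ has. The strong bonds of $l$ all have the least value, $1.2$, so (1) gives
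$$\delta\ \ge\ \sum_{f\text{ a new loop}}\big(Y(f)+2.4\big)-2.4-\Delta G(l).\tag{4}$$

Let the new loops include $m$ multiloops, $s$ hairpins and $t$ two-loops. The new faces form a tree with $k$ outer pairs, so the sum of $\deg f-2$ over them is $k-2$. If $l$ is not exterior, the multiloops contribute $k-2+s$ to this sum, and (4) becomes
$$\delta\ge9.9m+4.4s+0.6t-0.9(k-2)-2.4-\Delta G(l).\tag{5}$$

**Case 1: $l$ is a multiloop, or is exterior with $k\le10$.** For a multiloop, $m\ge1$ and (5) reads $\delta\ge9.9(m-1)+4.4s+0.6t$.

For an exterior loop, exactly one new loop is exterior, and the multiloops contribute at most $k-1+s$ to the sum of $\deg f-2$. Then (4) gives $\delta\ge9.9-0.9(k-1)>0$ if $m\ge1$, and $\delta\ge5.3s+0.6t$ if $m=0$.

In both situations $\delta>0$ unless there is exactly one new loop. Then (4) gives $\delta\ge1.2v$, so we may also assume $v=0$. Each arm $i$ has now been lengthened by some number $a_i$ of pairs, where $a_i<0$ means that it has been shortened. An arm cannot both lose and gain pairs, because $M\cap S=\emptyset$.

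Every G and C is paired, so $a_i+a_{i+1}=0$ for all $i$, cyclically. Some $a_i$ is non-zero. So the arms alternately grow and shrink by the same amount $a\ge1$. An arm cannot grow past an A or a nick, so $l$ is a multiloop of even degree with no unpaired bases.

An arm that grows by $a$ pairs needs its two neighbours to agree in their first $a$ pairs. One of arms 2 and 3 grows, and its neighbours differ in their second pairs. Hence $a=1$. One of arms 3 and 4 shrinks, which puts a GG bond into the new loop. This makes (4) strict, so $\delta>0$.

**Preliminaries for Cases 2 and 3.** Now $k\le2$ and $\Delta G(l)\le7.7$. If $m\ge1$, then $s\ge1$ and (5) gives $\delta>0$. So assume that the new faces form a chain. We use two observations.

*(O1) An A-free new face of degree 2 that borders a pair of $S$ has $X\ge4.95$.* Such a face is asymmetric, since otherwise its other pair would belong to $S$. A bulge of size 1 has $X\ge3.8-1.7+2.85=4.95$. All other asymmetric A-free two-loops have $X\ge6$.

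*(O2) A two-loop containing exactly one run of A's has $X\ge1.05$. It has $X\ge2.1$ unless the run has length 2.* Let the opposite side have $r$ unpaired bases, and hence $r+1$ consecutive strong bonds. If $r=0$ then $X\ge2.1$. If $r=1$ then $X\ge-0.5+2.85$. If $r\ge2$, these bonds contribute at least $4.05$, and the loop costs at least $-0.4$ unless it is $2\times2$. A $2\times2$ loop has $X\ge-3+4.05$, and has one more strong bond if the run has length 1.

**Case 2: $l$ is a hairpin.** If $M=\emptyset$, the first stack is lost and $\delta\ge3.3-3.0>0$. Let $M\ne\emptyset$. If the new hairpin contains the A's, then (O1) gives $\delta\ge4.95-3.0>0$. Otherwise the new hairpin has at least four consecutive strong bonds, so its excess is at least $2.9+5.7>7.7$. The other new faces have non-negative excess by (R3) and (O2), so again $\delta>0$.

**Case 3: $l$ is a $p\times q$ two-loop with $p\ge q$.** Put $I=\Delta G(l)$. If $p\le2$ then $I\le3$, and $I\le2$ when also $p=q$.

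*(i) $M=\emptyset$.* The new loop has shape $(p+d)\times(q+d)$, where $d=|R|$. The lost stacks are worth at least $3.3$, and at least $5.7$ if $d\ge2$.

- If $p\le2$, the new loop costs at least $0$, or at least $-1$ when $p=q$.
- If $p\ge3$ and $q\ge1$, it costs at least $I-2.4$.
- If $p\ge3$ and $q=0$, then $I\le6.1$. The new loop costs at least $3.8$ when $d=1$, and at least $1.4$ when $d\ge2$.

Each of these gives $\delta>0$.

*(ii) $M\ne\emptyset$ and one new loop $f$ contains all the A's.* One end of the chain is A-free, so (O1) gives $\delta\ge4.95+Y(f)-I$.

- If $p\le2$, then $Y(f)-I\ge-4.8$.
- If $p\ge3$ and $q\ge1$, then $Y(f)\ge I-2.4$. Indeed, each added base contributes $1.2$ and lowers the asymmetry term by at most $0.6$.
- If $p\ge3$ and $q=0$, then $Y(f)\ge1.2$ and $I\le6.1$.

Again $\delta>0$.

*(iii) The runs of lengths $p$ and $q\ge1$ lie in different new loops $f$ and $f'$.* Here $\delta\ge X(f)+X(f')-I$. For the shapes $1\times1$, $2\times1$ and $2\times2$, (O2) gives $X(f)+X(f')\ge4.2$, $3.15$ and $2.1$, respectively. Each exceeds $I$.

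Let $p\ge3$ and $\mu=\min(3,\,0.6(p-1))$. Then $I\le L(p+q)+\mu\le3.7+\mu$. Also $I\le B(p)+2.1$, using $L(12)\le3$ when $p\le6$ and $B(p)\ge4.6$ when $p\ge7$. Let $f$ have $r$ unpaired bases opposite its run.

- If $r=0$, then $X(f)\ge B(p)+1.2$.
- If $r=1$, then $X(f)\ge1.1+\mu+2.85$.
- If $r\ge2$, then $X(f)\ge\big(2.0+\mu-0.6(r-1)-2.4\big)+\big(1.2(r+1)+0.45\big)\ge3.05+\mu$.

Adding $X(f')\ge1.05$ gives more than $I$ in each case. This completes the proof of Theorem 2. ∎

## B Appendix: Logarithmic helix length is necessary (proof of Theorem 3)

Take a duplex made of $c-1$ consecutive helices, each with $h$ pairs. Between consecutive helices, nick one of the two backbones, alternating between them. Opposite each such nick, insert either one or two unpaired bases. This gives $2^{c-2}$ connected unpseudoknotted targets on $c$ strands, whose loops are as stated in the theorem.

The strands of each target form a path, so a relabelling of strands can at most reverse the sequence of choices. Hence at least $2^{c-3}$ of the targets are different even up to relabelling.

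Each strand has at most $2h+2$ bases, so there are fewer than $4^{2h+3}\le64c^{4/5}$ possible strand sequences. The number of multisets of $c$ such sequences is at most $(c+1)^{64c^{4/5}}=2^{o(c)}$. Up to relabelling, a multiset makes at most one target its unique MFE structure. So for large $c$, all but an exponentially small fraction of these targets cannot be designed. ∎
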